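\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exmp}[teo]{Example}

\begin{document}

\title[Quenched survival of rumor processes]
{A short proof of quenched survival for rumor processes\\
on $\N$ and on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our purpose is to give a short proof of a theorem of Bertacchi and Zucca:
a firework or reverse firework process which survives with positive
probability does so on almost every infinite Galton-Watson tree whose root
is occupied. We use L\'evy's zero-one law to find one vertex from which the
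signal can survive, and then we open a path to that vertex. The same argument
works on $\N$. We also give self-contained proofs of the accompanying survival
criteria. On supercritical trees they come from one threshold, which is
exact for both processes. One clause of the original statements needs an
$L\log L$ hypothesis, and we show that it fails for every supercritical
offspring law of finite mean which violates this hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The firework and reverse firework processes describe a signal which is
relayed away from the root of a tree by stations of random range. In the first
process the range says how far a station transmits; in the second it says how
far a station listens. Junior, Machado and Zuluaga \cite{JMZ} introduced them on
$\N$, with one station per vertex. Bertacchi and Zucca \cite{BZ} placed a random
number of stations at each vertex of $\N$ or of a Galton-Watson tree (GW-tree).
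One may then ask for \textit{annealed} survival, where the environment is
averaged out, or for \textit{quenched} survival, where it is fixed. The central
result of \cite{BZ} derives the second from the first; it is
\cite[Lemma 5.1]{BZ} on GW-trees and part of \cite[Theorem 3.1]{BZ} on $\N$.
We prove this result, together with the four survival theorems for homogeneous
processes, \cite[Theorems 3.1, 4.1, 5.2 and 5.4]{BZ}. (Numbers refer to the
arXiv version. Heterogeneous processes are not considered here.)

Let us define the model. The tree $\tau$ is a GW-tree with root $o$ and offspring
law $\rho$ of mean $m$; when $\rho(1)=1$ it is $\N$. We write $|v|$ for the
height of $v$, and $v\prec w$ if $v$ is a proper ancestor of $w$. The vertex $w$
holds $N_w\sim N$ stations, with radii $R_{w,i}\sim R$ in $[0,+\infty)$. These
variables are independent of each other and of $\tau$. As in \cite{BZ},
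$\pr(N\ge1)>0$ and $0<\pr(R<1)<1$. The \textit{environment} is the labelled tree
$\tau^L:=(\tau,\{N_w\}_{w\in\tau})$. Put
\[
 D_w:=\big\lfloor \max\{R_{w,i}\colon 1\le i\le N_w\}\big\rfloor
 \qquad(D_w:=0\text{ if }N_w=0).
\]
For $v\prec w$ in $\tau$, we draw an arrow $v\to w$ when
\begin{enumerate}[(a)]
 \item $|w|-|v|\le D_v$, in the \textit{firework process};
 \item $|w|-|v|\le D_w$, in the \textit{reverse firework process}.
\end{enumerate}
The \textit{active} vertices are $o$ and those reached from $o$ by a chain of
arrows. \textit{Survival} is the event $S$ that infinitely many vertices are
active, and $\theta:=\pr(S)$.

In \cite{BZ} the passage from annealed to quenched survival on GW-trees rests on
a zero-one law for ``inherited couples'' of sets of labelled trees, proved by a
multitype generating function computation. A further reduction deals with empty
vertices. On $\N$ a separate argument uses the FKG inequality and tail events.
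We replace all of these by the following observation. If $\theta>0$, then on
an infinite tree \emph{some} vertex almost surely starts a surviving process.
An almost sure statement remains true in almost every environment, so it only
remains to bring the signal from the root to one fixed vertex. No zero-one law
for sets of environments is needed.

The annealed criteria on $\N$ are quoted in \cite{BZ} from \cite{JMZ}, where they
are proved with the FKG inequality, the theory of recurrent events and a doubling
argument. Gallo, Garcia, Junior and Rodr\'iguez \cite{GGJR} found the exact
survival probability through renewal theory and a duality between the two
processes; see \cite{GRC} for a recent application. We obtain their formula from
a last-exit decomposition of the uncovered vertices of \cite{JMZ}. On trees we
borrow the duality of \cite{GGJR}, the first generation of the ``purple tree'' of
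\cite{BZ}, and the familiar branching process made of blocks of $n$ generations
(see \cite{LMP,JMR}). Gallo and Rodr\'iguez \cite{GR} already used the
renewal sequence of \cite{GGJR} to locate the threshold for radii with geometric
tails on regular trees. For general radii on GW-trees, \cite{BZ,JMR} give
conditions for survival and for extinction of the firework process which leave a
gap; Theorem~\ref{th:threshold} closes it. The way in which we use L\'evy's law
is a standard device.

The paper runs as follows. Section~\ref{sec:prelim} fixes the notation and states
the main result, Theorem~\ref{th:main}. The criteria on $\N$ are in
Section~\ref{sec:N} and those on GW-trees are in Section~\ref{sec:GW}. Two clauses
of \cite{BZ} are false in the generality in which they are stated;
Remark~\ref{rem:sharp} and Example~\ref{ex:LlogL} show that the hypotheses we add
to them are necessary. Section~\ref{sec:proofs} contains the proofs. They use the
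Borel-Cantelli lemmas, Fatou's lemma, L\'evy's law and the fact that a GW-process
of mean greater than $1$ survives with positive probability. The Kesten-Stigum
theorem enters only where the $L\log L$ condition is discussed.

\section{Preliminaries and quenched survival}\label{sec:prelim}

\subsection{Construction and notation}

To each finite word $w$ on the alphabet $\{1,2,\ldots\}$ we attach independent
variables $T_w\sim\rho$, $N_w$ and $R_{w,i}$, $i\ge1$. The root is the empty word,
and $wi\in\tau$ if and only if $w\in\tau$ and $i\le T_w$. Let $Z_n$ be the size of
the $n$-th generation and $G_N(t):=\E[t^N]$. We set $a_0:=1$ and, for $n\ge1$,
\[
 p_n:=\pr(D_o\ge n)=1-G_N(\pr(R<n)),\qquad
 a_n:=\prod_{j=1}^n(1-p_j),\qquad f_n:=p_na_{n-1}.
\]
Our assumptions give $0<p_1<1$. As in \cite{BZ}, we define, with values in
$[0,+\infty]$,
\[
 \phi_1(s):=\sum_{n\ge1}p_ns^n,\qquad \phi_2(s):=\sum_{n\ge1}f_ns^n,\qquad
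 \Phi(s):=\sum_{n\ge0}\pr(D_o=n)s^n .
\]

Let $\F_n$ be generated by the variables attached to words of length less than
$n$. Given an event $B$ and a word $v$, let $B^v$ be the event that $B$ holds for
the shifted family $\{T_{vw},N_{vw},R_{vw,i}\}_{w,i}$. It has probability $\pr(B)$
and is independent of $\F_{|v|}$. In particular $S^v$ says that the process started
at $v$ survives. Two facts are immediate from the definition of the arrows.
\begin{enumerate}[(P1)]
 \item If $v$ is active and $S^v$ occurs, then $S$ occurs.
 \item Whether $v\in\tau$ is active is decided by the variables $D_w$ on the path
 from $o$ to $v$, omitting $D_v$ in the firework process and $D_o$ in the reverse
 one. The event $S^v$ involves none of these variables.
\end{enumerate}

\begin{lem}\label{lem:levy}
Let $\pr(B)>0$ and, for each $n$, let $V_n$ be an $\F_n$-measurable random set of
words of length $n$. Almost surely on the event that no $V_n$ is empty, $B^v$
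occurs for some $v\in\bigcup_nV_n$.
\end{lem}

\subsection{From annealed to quenched survival}

For the firework process let $O:=\{\tau\text{ is infinite},\,N_o\ge1\}$. For the
reverse process the stations at the root play no role (in \cite{BZ} their number
is a positive constant), and we let $O:=\{\tau\text{ is infinite}\}$. In both cases
$S\subseteq O$.

\begin{teo}\label{th:main}
Consider either process, with any offspring law.
\begin{enumerate}
 \item If $\theta=0$, then $\pr(S\mid\tau^L)=0$ a.s. If
 $\pr(S\mid\tau\text{ is infinite})=1$, then $\pr(S\mid\tau^L)=1$ a.s.\ on
 $\{\tau\text{ is infinite}\}$.
 \item If $\theta>0$, then $\pr(S\mid\tau,N_o)>0$ a.s.\ on $O$.
 \item If $\theta>0$, and either $\pr(N=0)=0$ or $R$ is unbounded, then
 $\pr(S\mid\tau^L)>0$ a.s.\ on $O$.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, the conditional probability is therefore positive with
probability exactly $\pr(O)$.
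\end{teo}

\begin{rem}\label{rem:sharp}
This is \cite[Lemma 5.1]{BZ}, extended to $\N$ and, in (3), to unbounded radii.
The hypothesis in (3) is necessary, by \cite[Example 5.8]{BZ}: if $R\le M$ and
$\pr(N=0)>0$, then with positive probability $O$ occurs and generations
$1,\ldots,M$ hold no station, which stops the signal. The last sentence of
\cite[Lemma 5.1]{BZ} states the value $\pr(O)$ for labelled trees without
excluding this case. It is correct in all the other cases.
\end{rem}

\section{Firework and reverse firework processes on $\N$}\label{sec:N}

In this section $\rho(1)=1$, so the environment is the sequence $\{N_i\}_{i\in\N}$.
The next two results are \cite[Theorems 3.1 and 4.1]{BZ}; the formula for $\theta$
is that of \cite{GGJR}.

\begin{teo}\label{th:fireN}
For the firework process, $\theta=1/\sum_{n\ge0}a_n$.
\begin{enumerate}
 \item If $\sum_na_n=+\infty$, then $\pr(S\mid\tau^L)=0$ a.s.
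 \item If $\sum_na_n<+\infty$, then $\theta>0$, and the environments for which
 $\pr(S\mid\tau^L)>0$ have probability $\pr(N>0)$.
\end{enumerate}
\end{teo}

\begin{teo}\label{th:revN}
For the reverse firework process, $\pr(S\mid\tau^L)$ is a.s.\ equal to $1$ if
$\sum_np_n=+\infty$, and to $0$ otherwise.
\end{teo}

\section{Firework and reverse firework processes on supercritical trees}
\label{sec:GW}

In this section $m>1$. The two processes now have the same threshold.

\begin{teo}\label{th:threshold}
For either process, $\theta>0$ if and only if $\phi_2(m)>1$.
\end{teo}

The following corollary contains \cite[Theorem 5.2]{BZ}, where $k$ is a bound on
the number of children of each vertex.

\begin{cor}\label{cor:fireGW}
Consider the firework process.
\begin{enumerate}
 \item If $\Phi(m)-1>\Phi(0)$, then $\pr(S\mid\tau,N_o)>0$ a.s.\ on $O$. If moreover
 $\pr(N=0)=0$ or $R$ is unbounded, then $\pr(S\mid\tau^L)>0$ a.s.\ on $O$.
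 \item If $m\le k<+\infty$ and $\Phi(k)-1\le1-1/k$, then $\pr(S\mid\tau^L)=0$ a.s.
\end{enumerate}
\end{cor}

For the reverse process we need the condition
\begin{equation}\label{eq:LlogL}
 \sum_{n\ge1}\rho(n)\,n\log n<+\infty .
\end{equation}
Recall the Kesten-Stigum theorem \cite{KS,LPP}: if $1<m<+\infty$, then $Z_n/m^n$
converges a.s.\ to a finite limit, which is a.s.\ positive on
$\{\tau\text{ is infinite}\}$ if \eqref{eq:LlogL} holds, and is a.s.\ zero otherwise.

\begin{teo}\label{th:revGW}
Consider the reverse firework process. The following hold a.s.\ on
$\{\tau\text{ is infinite}\}$.
\begin{enumerate}
 \item $\pr(S\mid\tau)=1$ if and only if $\sum_nZ_np_n=+\infty$. If
 $\phi_1(m)=+\infty$ and \eqref{eq:LlogL} holds, then $\pr(S\mid\tau^L)=1$.
 \item If $\phi_1(m)<+\infty$ and $\phi_2(m)>1$, then $0<\pr(S\mid\tau)<1$. If moreover
 $\pr(N=0)=0$ or $R$ is unbounded, then $0<\pr(S\mid\tau^L)<1$.
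 \item If $\phi_2(m)\le1$, then $\pr(S\mid\tau^L)=0$.
\end{enumerate}
\end{teo}

This contains \cite[Theorem 5.4]{BZ}, except that the first clause is stated there
without \eqref{eq:LlogL}. Its proof in \cite{BZ} uses that $Z_n$ grows like $m^n$,
which is equivalent to \eqref{eq:LlogL}. The hypothesis cannot be removed.

\begin{exmp}\label{ex:LlogL}
Let $N=1$ a.s.\ and let $\rho$ be any law with $1<m<+\infty$ for which
\eqref{eq:LlogL} fails. There is a law of $R$ such that $\phi_1(m)=+\infty$ and yet,
for the reverse firework process, $\pr(S\mid\tau^L)<1$ a.s.
\end{exmp}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:levy}]
Let $A$ be the event that $B^v$ occurs for some $v\in\bigcup_nV_n$. Looking only at
the lexicographically first word of $V_n$, we get $\pr(A\mid\F_n)\ge\pr(B)$ on
$\{V_n\ne\emptyset\}$. By L\'evy's zero-one law \cite[Section 14.2]{W},
$\pr(A\mid\F_n)\to\mathbf 1_A$ a.s. Hence $\mathbf 1_A\ge\pr(B)>0$ a.s.\ on the event
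that no $V_n$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (1) holds because $\pr(S\mid\tau^L)$ has mean $\theta$ and lies between $0$ and
$\mathbf 1_{\{\tau\text{ is infinite}\}}$.

Let $\G:=\sigma(\tau,N_o)$ in (2) and $\G:=\sigma(\tau^L)$ in (3). The event
$B:=S\cap\{N_o\ge1\}$ has positive probability, namely $\theta$ for the firework
process and $\theta\,\pr(N\ge1)$ for the reverse one. Apply Lemma~\ref{lem:levy} to the
generations of $\tau$ and condition on $\G$. Almost surely on $O$,
\[
 1=\pr\Big(\bigcup_{v\in\tau}B^v\Bigm|\G\Big)\le\sum_{v\in\tau}\pr(B^v\mid\G),
\]
so there is $v\in\tau$ with $\pr(S^v\mid\G)\ge\pr(B^v\mid\G)>0$. Given $\G$, the
variables $D_w$ are still independent. By (P1) and (P2),
\[
 \pr(S\mid\G)\ge\pr(v\text{ is active}\mid\G)\,\pr(S^v\mid\G).
\]
It remains to see that the first factor is positive when $v\ne o$. In (2), and in
(3) when $\pr(N=0)=0$, each variable $D_w$ listed in (P2) is at least $1$ with positive
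conditional probability; if they all are, $v$ is active. In (3) with $R$ unbounded,
$\pr(B^v\mid\G)>0$ forces $N_v\ge1$, and for the firework process $N_o\ge1$ on $O$. Thus
the arrow $o\to v$ has conditional probability at least $\pr(R\ge|v|)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fireN}]
Call $n\ge0$ \textit{uncovered} if $D_i<n-i$ for all $0\le i<n$. This event belongs to
$\F_n$ and has probability $a_n$. The process survives exactly when $0$ is the only
uncovered vertex. No arrow passes over an uncovered vertex, so $n$ is the last
uncovered vertex if and only if it is uncovered and $S^n$ occurs. Summing over $n$,
\[
 \sum_{n\ge0}a_n\theta=\pr(\text{finitely many vertices are uncovered}).
\]
If $\sum_na_n=+\infty$, this forces $\theta=0$. If $\sum_na_n<+\infty$, the right-hand
side is $1$ by the Borel-Cantelli lemma. In that case $R$ is unbounded, since otherwise
$a_n$ would eventually be a positive constant. Theorem~\ref{th:main} gives the quenched
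statements.
\end{proof}

Before going on we need a lemma on the reverse process. Call $v\in\tau\setminus\{o\}$
a \textit{first listener} if it is active and no $w$ with $o\prec w\prec v$ is active.
Equivalently, $D_v\ge|v|$ and $D_w<|w|$ for all such $w$. Given $v\in\tau$, this has
probability $f_{|v|}$, so the expected number of first listeners is $\phi_2(m)$.
\begin{enumerate}[(P1)]\setcounter{enumi}{2}
 \item If $w\ne o$ is active, the path from $o$ to $w$ contains exactly one first
 listener $v$, and $w$ is active in the process started at $v$.
\end{enumerate}
Indeed, in a chain $o\to w_1\to\cdots\to w$ either $w_1=v$, or $v\prec w_1$ and then
$D_{w_1}\ge|w_1|$ gives $v\to w_1$.

\begin{lem}\label{lem:rev}
Consider the reverse firework process, with any offspring law.
\begin{enumerate}
 \item Let $\G$ be $\sigma(\tau)$ or $\sigma(\tau^L)$, and
 $H:=\sum_{v\in\tau\setminus\{o\}}\pr(D_v\ge|v|\mid\G)$. Almost surely,
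 $\pr(S\mid\G)=1$ if and only if $H=+\infty$.
 \item If $\phi_2(m)<1$, or if $\phi_2(m)=1$ and $m>1$, then $\theta=0$.
\end{enumerate}
\end{lem}

Note that $\E[H]=\phi_1(m)$, and that $H=\sum_nZ_np_n$ when $\G=\sigma(\tau)$.

\begin{proof}
(1) Given $\G$, the arrows $o\to v$ are present independently, each with probability
less than $1$. If $H=+\infty$, a.s.\ infinitely many are present, which is already
survival. If $H<+\infty$, with positive probability none is present, and then only $o$
is active.

(2) There are a.s.\ finitely many first listeners. By (P3), $S$ is then contained, up
to a null set, in the union of the events
$C_v:=\{v\text{ is a first listener}\}\cap S^v$. The two events which define $C_v$
involve disjoint sets of variables. Hence
\[
 \theta\le\sum_v\pr(C_v)=\phi_2(m)\,\theta ,
\]
which settles the case $\phi_2(m)<1$. If $m>1$ and $\theta>0$, the inequality is
strict, because the words $1$ and $2$ satisfy
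$\pr(C_1\cap C_2)=\pr(T_o\ge2)\,p_1^2\theta^2>0$. This excludes $\phi_2(m)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:revN}]
If $\sum_np_n=+\infty$, then $\theta=1$ by Lemma~\ref{lem:rev}(1) with
$\G=\sigma(\tau)$. Otherwise $\lim_na_n>0$, so $\phi_2(1)=\sum_{n\ge1}(a_{n-1}-a_n)<1$
and $\theta=0$ by Lemma~\ref{lem:rev}(2). Now apply Theorem~\ref{th:main}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
Let $u_n$ be the probability that $n$ is active in the process on $\N$. It is the
same for the two processes: the reflection $i\mapsto n-i$, applied to vertices and
radii, turns a chain of firework arrows from $0$ to $n$, read backwards, into a chain
of reverse firework arrows from $0$ to $n$, and conversely. We have $u_0=1$ and,
decomposing the reverse process according to its first listener as in (P3),
\begin{equation}\label{eq:renewal}
 u_n=\sum_{j=1}^nf_j\,u_{n-j}\qquad(n\ge1).
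\end{equation}
Let $Y_n$ be the number of active vertices of height $n$ in $\tau$. By (P2),
$\E[Y_n]=m^nu_n$ for both processes.

\smallskip
(a) \textit{Survival.} Suppose that $\phi_2(m)>1$ and pick $s\in(0,m)$ with
$\phi_2(s)>1$. By \eqref{eq:renewal}, $U:=\sum_{n\ge0}u_ns^n$ satisfies
$U\ge1+\phi_2(s)U$, so $U=+\infty$. Since $s<m$, there is $n\ge1$ with $m^nu_n>1$.
Starting from $o$, declare the offspring of $v$ to be the vertices of height $|v|+n$
which are active in the process started at $v$. By (P2), distinct vertices whose heights
are multiples of $n$ use disjoint sets of variables. We obtain a GW-process of mean
$m^nu_n>1$ which consists of active vertices. Hence $\theta>0$.

\smallskip
(b) \textit{Extinction.} Suppose that $\phi_2(m)\le1$. The reverse process is covered by
Lemma~\ref{lem:rev}(2), so consider the firework process and assume that $\theta>0$.
Here the ancestors of an active vertex are active, so $S=\{Y_n\ge1\text{ for all }n\}$.
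Fix $\ell\ge1$ and let $B:=\{\liminf_nY_n\ge2^\ell\}$. With positive probability the
$2^\ell$ words $v\in\{1,2\}^\ell$ are active vertices of $\tau$ and, independently, all
the corresponding events $S^v$ occur. Thus $\pr(B)>0$. Apply Lemma~\ref{lem:levy}, with
$V_n$ the set of active vertices of height $n$. Almost surely on $S$, the event $B^v$
occurs for some active $v$, and this implies $B$. Since $\ell$ is arbitrary,
$Y_n\to+\infty$ a.s.\ on $S$, and $m^nu_n\to+\infty$ by Fatou's lemma. But
\eqref{eq:renewal} and $\phi_2(m)\le1$ give $m^nu_n\le1$ by induction on $n$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fireGW}]
By Theorem~\ref{th:main} we only have to decide whether $\theta>0$.

(1) In the firework process on $\N$, the vertex $j$ is active when $D_0=j$. Hence
$u_n\ge\sum_{j=1}^n\pr(D_0=j)u_{n-j}$. Step (a) above used only the inequality $\ge$ in
\eqref{eq:renewal}, so it applies with $\Phi-\Phi(0)$ in place of $\phi_2$.

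(2) Theorem~\ref{th:threshold} applies, because
\[
 \phi_2(m)\le\phi_1(k)=\E\Big[\sum_{n=1}^{D_o}k^n\Big]
 =\frac{k}{k-1}\,(\Phi(k)-1)\le1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:revGW}]
The equivalence in (1) is Lemma~\ref{lem:rev}(1). If $\phi_1(m)=+\infty$ and
\eqref{eq:LlogL} holds, the Kesten-Stigum theorem gives $\sum_nZ_np_n=+\infty$ a.s.\ on
$\{\tau\text{ is infinite}\}$, and Theorem~\ref{th:main}(1) applies. In (2) we have
$\E[H]<+\infty$, so Lemma~\ref{lem:rev}(1) gives both upper bounds. The lower bounds and
(3) follow from Theorems~\ref{th:threshold} and~\ref{th:main}, since here
$\pr(S\mid\tau,N_o)=\pr(S\mid\tau)$.
\end{proof}

\begin{proof}[Details on Example~\ref{ex:LlogL}]
By the Kesten-Stigum theorem $Z_n/m^n\to0$ a.s., hence
$X_n:=(Z_1+\cdots+Z_n)/m^n\to0$ a.s. Choose $1\le n_1<n_2<\cdots$ such that
$\pr(X_{n_k}>2^{-k})\le2^{-k}$ and $\sum_km^{-n_k}<1$. Let $\pr(R=n_k):=m^{-n_k}$ and
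put the remaining mass at $0$. Then $m^{n_k}p_{n_k}\ge1$ for every $k$, so
$\phi_1(m)=+\infty$. On the other hand $\sum_nZ_np_n=\sum_kX_{n_k}$ is a.s.\ finite by
the Borel-Cantelli lemma. Lemma~\ref{lem:rev}(1) gives
$\pr(S\mid\tau^L)=\pr(S\mid\tau)<1$ a.s.
\end{proof}

\end{document}
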